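\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sd}{\textup{Sd}}
\newcommand{\Lk}{\textup{Lk}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Order of magnitude of the expected Betti numbers of random subcomplexes in barycentric subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The normalized expected Betti numbers of a random subcomplex in the iterated barycentric subdivisions of a simplicial complex converge to universal constants. In codimension one, we determine the logarithms of these constants up to a bounded factor, in every dimension and every degree. In higher codimension, we do so in a wide range of degrees and prove doubly exponential decay at both ends. We also show that in high dimensions the closed components of a random hypersurface carry a negligible part of its intermediate homology.
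\end{abstract}

\section{Introduction}

Let $K$ be a finite simplicial complex of dimension $n\geq1$, let $k\in\{1,\ldots,n\}$ and let $0<\nu<1$. Choose a cochain $\epsilon\in C^{k-1}(\Sd^d(K);\Z/2\Z)$ at random, its values being independent and equal to $0$ with probability $\nu$. The closed blocks dual to the $k$-simplices on which $d\epsilon$ equals $1$ form a subcomplex $V_\epsilon$ of $\Sd^{d+1}(K)$, of codimension $k$. When $k=1$, it is the hypersurface separating the vertices labelled $0$ from those labelled $1$.

Salepci and Welschinger introduced this model in \cite{SW1}. Their main theorem bounds the normalized expected Betti numbers of $V_\epsilon$, as $d\to+\infty$, between two universal constants $c_i^\pm(n,k)$. They later proved \cite[Theorem 1.1]{SW2} that for $0\leq i\leq n-k$ the limit
$$e_i(n,k)=\lim_{d\to+\infty}\frac{\E_\nu(b_i(V_\epsilon))}{(n+1)!^d f_n(K)}$$
exists and does not depend on $K$. Here $f_n(K)$ is the number of $n$-simplices, and homology has $\Z/2\Z$-coefficients. Thus $e_i(n,k)$ is the best possible value of both constants. They also improved the upper bound for $k=1$ by packing simplices \cite[Theorem 1.7]{SW2}. These upper bounds come from counting faces, the lower bounds from counting closed components, and they leave the size of $e_i(n,k)$ undetermined.

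We set
$$\alpha=\log_3 2,\qquad \Phi(m)=m\,2^{(n+1)/(m+\alpha)}.$$
Our main result gives matching bounds in codimension one, see Propositions~\ref{P_up1} and~\ref{P_low1}.

\begin{thm}\label{T1}
There are constants $c,C>0$, depending only on $\nu$, such that for every $n\geq1$ and every $0\leq i\leq n-1$,
$$\exp(-C\,\Phi(m))\leq e_i(n,1)\leq\exp(-c\,\Phi(m)),\qquad\text{where } m=\min(i+1,n-i).$$
\end{thm}

For instance, $\log(1/e_0(n,1))$ is of order $2^{n/(1+\alpha)}\approx1.53^n$, whereas $\log(1/e_i(n,1))$ is of order $n$ when $i/n$ stays away from $0$ and $1$. In higher codimension there are three regimes.

\begin{thm}\label{T2}
Let $k\geq2$. Set $j=n-i$ and $\Lambda=\log(1/e_i(n,k))$. There are constants $c,C>0$, depending only on $k$ and $\nu$, such that the following holds for all large $n$.
\begin{enumerate}
\item If $k\leq j\leq cn^{1/k}$, then $\big|\log_2\Lambda-\frac{n}{j+\alpha}\big|\leq Cj^{k-1}$.
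\item If $Cn^{1/k}\leq j\leq\frac{n+1}{2}$, then $cj^k\leq\Lambda\leq C(j^k+n\log n)$.
\item If $j\geq\frac{n+1}{2}$, set $\Psi=\frac{n}{i+1}+k\log_2(i+1)$. Then $\Lambda\geq cn^k$ and $c\Psi\leq\log_2\Lambda\leq\Psi+C$. Moreover, $\log_2\Lambda/\Psi$ tends to $1$ as $i\to+\infty$, uniformly in this range.
\end{enumerate}
\end{thm}

So $\Lambda$ is of order $2^{n/(j+\alpha)}$ for fixed $j$, and of order $j^k$ for $(n\log n)^{1/k}\leq j\leq(1-\delta)n$, with $\delta>0$ fixed. Theorem~\ref{T2} is less complete than Theorem~\ref{T1}. In the other ranges it is sharp only at the level of $\log\Lambda$, and for bounded $i$ only up to a constant factor at that level. It leaves out the transition where $j$ is of order $n^{1/k}$.

For $K=\Delta_n$, let $\tilde e_i(n,k)$ be the analogous limit in which only the components of $V_\epsilon$ disjoint from $\partial\Delta_n$ are counted. It is shown in \cite{SW2} that this limit exists and equals $e_i(n,k)$ for $i=0$, and it is asked there whether the two always agree. They do not.

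\begin{thm}\label{T3}
There is $c>0$, depending only on $\nu$, such that $\tilde e_i(n,1)\leq\exp(-c\,2^{n/2})$ for all large $n$ and all $i$. Consequently, $\max_{1\leq i\leq n-2}\tilde e_i(n,1)/e_i(n,1)$ tends to $0$ as $n\to+\infty$.
\end{thm}

In particular, no count of closed components can give the lower bound of Theorem~\ref{T1} in intermediate degrees.

Section~\ref{S2} replaces $V_\epsilon$ by its complement and collects the topological tools. Sections~\ref{S3} and~\ref{S4} prove the upper and the lower estimates, and Section~\ref{S5} proves Theorem~\ref{T3}. Two ideas are borrowed. Detecting homology by a maximal face of an octahedral sphere is Kahle's method for random clique complexes \cite{K}. Lemmas~\ref{L_join} and~\ref{L_nerve} adapt the domination arguments of Aharoni and Haxell \cite{AH} and Meshulam \cite{Me}.

Small induced spheres in barycentric subdivisions were used in \cite{CJW} to study syzygies, and averaged Betti numbers of induced subcomplexes are studied in \cite{CSS}. For random real algebraic hypersurfaces, Gayet and Welschinger \cite{GW} obtained lower bounds which decay doubly exponentially with the dimension. In the present model such a decay is the truth at both ends, but not in the middle degrees.

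\section{Structure of the complement of $V_\epsilon$}\label{S2}

We set $N=n+1$, $j=n-i$, $a=\min(\nu,1-\nu)$, and we write $e_i=e_i(n,k)$ and $\Lambda=\log(1/e_i)$. The letters $c,C$ denote positive constants which depend only on $k$ and $\nu$ and may change from line to line.

\subsection{Deleting faces}

Complexes contain the empty face. For a complex $Y$ we set $\beta_b(Y)=\dim\tilde H_{b-1}(Y)$, so that the index counts vertices. Thus $\beta_b=0$ for $b<0$, and $\beta_0(Y)\neq0$ only for $Y=\{\emptyset\}$. The K\"unneth formula reads $\beta_b(Y*Y')=\sum_s\beta_s(Y)\beta_{b-s}(Y')$. We write $Y[B]$ for the subcomplex induced on a set $B$ of vertices.

If $\cF$ is a family of nonempty faces, $Y_\cF$ denotes the subcomplex of the faces which contain no member of $\cF$. For $\rho\in Y_\cF$ we have $\Lk(\rho,Y_\cF)=\Lk(\rho,Y)_{\cF/\rho}$, where $\cF/\rho=\{\varphi\setminus\rho:\varphi\in\cF,\ \varphi\cup\rho\in Y\}$. For a nonempty face $\tau$, the exact sequence of the pair $(Y,Y_{\{\tau\}})$ gives
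\begin{align}
\beta_b(Y)&\leq\beta_b(Y_{\{\tau\}})+\beta_{b-|\tau|}(\Lk(\tau,Y)),\label{del}\\
\beta_b(Y_{\{\tau\}})&\leq\beta_b(Y)+\beta_{b+1-|\tau|}(\Lk(\tau,Y)).\label{add}
\end{align}
If the vertex set is $A\sqcup B$, filtering faces by their number of vertices in $A$ gives
\begin{align}
\beta_b(Y)&\leq\sum_{\rho\in Y[A]}\beta_{b-|\rho|}(\Lk(\rho,Y)[B]),\label{F1}\\
\beta_b(Y[B])&\leq\beta_b(Y)+\sum_{\emptyset\neq\rho\in Y[A]}\beta_{b+1-|\rho|}(\Lk(\rho,Y)[B]).\label{F2}
\end{align}

\subsection{Ranks and gaps}\label{S_gaps}

Since $e_i$ does not depend on $K$, we take $K=\partial\Delta_{n+1}$ and $d\geq2$ until the end of Section~\ref{S4}. We set $L=\Sd^{d-1}(K)$, $X=\Sd(L)$ and $f=f_n(X)$. Both $L$ and $X$ are flag $PL$-spheres, and so are their links.

Let $P$ be the poset of faces of $L$, including $\emptyset$, with a greatest element $\hat1$ added. The vertices of $X$ are the nonempty faces of $L$, and the \emph{rank} of such a face is its number of vertices. The faces of $X$ are the chains. A facet of $X$ has exactly one face with a given set of ranks, so $X$ has at most $2^Nf$ faces.

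A chain $\sigma$ cuts $P$ into open intervals, which we call its \emph{gaps}, and $\Lk(\sigma,X)$ is their join. A gap $(x,y)$ with $y\neq\hat1$ is the proper part of a Boolean lattice. If this lattice has rank $\ell$, the gap has $2^\ell-2$ elements.

The top gap $(x,\hat1)$ is the poset of nonempty faces of $\Lk(x,L)$, a flag sphere of dimension $h-1$ with $h=N-|x|$. It has at least $3^h-1$ elements, see \cite{Me}. Indeed, take two nonadjacent vertices $v,v'$ of this sphere. The faces containing $v$, the faces containing $v'$ and the faces of the link of $v$ form three disjoint families, each of size at least $3^{h-1}$ by induction.

\begin{lem}\label{L_rank}
Let $Y$ be a link in $X$ and let $R$ be a set of at least $b+1$ ranks occurring in $Y$. If no member of $\cF$ has a vertex with rank in $R$, then $\beta_b(Y_\cF)=0$.
\end{lem}

\begin{proof}
We use the rank selection theorem \cite{St,Bj}: in a balanced Cohen--Macaulay complex, the subcomplex induced on $r$ of the ranks has $\beta_s=0$ for all $s<r$. Apply (\ref{F1}), with $B$ the set of vertices whose rank is in $R$. Each $\Lk(\rho,Y_\cF)[B]$ equals $\Lk(\rho,Y)[B]$, so every term vanishes.
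\end{proof}

\subsection{Duality}

Let $Z$ be the subcomplex of the faces of $X$ on which $d\epsilon$ vanishes identically. When $k=1$, we set $Q_s=\epsilon^{-1}(s)$, so that $Z=X[Q_0]\sqcup X[Q_1]$.

\begin{lem}\label{L_dual}
We have $e_i=\lim_d\E\beta_j(Z)/f$. When $k=1$, we have $e_i=e_{n-1-i}$, and $e_i=\lim_d\E\big(\beta_m(X[Q_0])+\beta_m(X[Q_1])\big)/f$ with $m=\min(j,N-j)$.
\end{lem}

\begin{proof}
The complex $V_\epsilon$ is induced in $\Sd(X)$ by the barycenters of the faces outside $Z$. It is therefore a deformation retract of $|X|\setminus|Z|$, and Alexander duality gives $\beta_{i+1}(V_\epsilon)=\beta_j(Z)$. When $k=1$, the same duality gives $\beta_j(X[Q_0])=\beta_{N-j}(X[Q_1])$ and $\beta_j(X[Q_1])=\beta_{N-j}(X[Q_0])$.
\end{proof}

For a vertex $v$, let $\cF_v$ be the family of the $(k-1)$-simplices $\tau$ of its link such that $d\epsilon(\{v\}\cup\tau)=1$.

\begin{lem}\label{L_indep}
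A face containing $v$ lies in $Z$ if and only if it contains no member of $\cF_v$. Given the values of $\epsilon$ on the simplices containing $v$, the events $\tau\in\cF_v$ are independent, with probabilities in $[a,1-a]$. In particular,
\begin{equation}\label{first}
e_i\leq2^N(1-a)^{\binom{j-1}{k}}.
\end{equation}
\end{lem}

\begin{proof}
A cocycle on a simplex vanishes as soon as it vanishes on the faces containing $v$. Next, $d\epsilon(\{v\}\cup\tau)$ is the sum of $\epsilon(\tau)$ and of values on simplices containing $v$. Finally, $\beta_j(Z)$ is at most the number of faces of $Z$ with $j$ vertices.
\end{proof}

\section{Size of the limits, upper estimates}\label{S3}

\subsection{The case $k=1$}

Let $Q$ be a random set containing each vertex of $X$ independently with probability $a$. Each of $Q_0$ and $Q_1$ can be coupled so as to contain such a set. For $x<y$ in $P$, let $\beta^*_b(x,y)$ be the maximum of $\beta_b(X[Q'])$ over the sets $Q'$ with $Q\cap(x,y)\subset Q'\subset(x,y)$.

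\begin{lem}\label{L_cut}
If $R$ is a set of at least $b+1$ ranks occurring in $(x,y)$, then
$$\beta_b^*(x,y)\leq\sum_{z\in(x,y),\ |z|\in R}\ \sum_{s=0}^b\beta^*_s(x,z)\,\beta^*_{b-s}(z,y).$$
\end{lem}

\begin{proof}
Add to $Q'$, one at a time, the missing elements of $(x,y)$ with rank in $R$. At each step use (\ref{add}) and the K\"unneth formula. The final complex has $\beta_b=0$ by Lemma~\ref{L_rank}.
\end{proof}

We first work in a Boolean lattice of arbitrary rank $r$. An interval of ranks $[s,t]$ is \emph{good} if $t-s\geq2$ and $Q$ meets every open interval $(x,y)$ of the lattice with $|x|=s$ and $|y|=t$. Otherwise it is \emph{bad}.

\begin{lem}\label{L_good}
If $[|x|,|y|]$ contains $b+1$ pairwise disjoint good intervals, then $\beta_s^*(x,y)=0$ for all $s\leq b$.
\end{lem}

\begin{proof}
We use induction on $b$. For $b=0$ the claim is that $Q$ meets $(x,y)$. For $b\geq1$ it is enough to treat $s=b$. Let the good intervals be $[s_0,t_0],\ldots,[s_b,t_b]$, in increasing order, and apply Lemma~\ref{L_cut} with $R=\{t_0,\ldots,t_{b-1},s_b\}$. A rank in $R$ has $p$ of the intervals on its left and $b+1-p$ on its right, with $1\leq p\leq b$. By induction, a nonzero term requires $s\geq p$ and $b-s\geq b+1-p$, which is impossible.
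\end{proof}

Let $u(r,b)$ be the expectation of $\beta_b^*$ for the whole Boolean lattice of rank $r$, divided by $r!$. Counting chains gives $\beta_b^*\leq2^rr!$, so $u(r,b)\leq2^r$. The two factors in Lemma~\ref{L_cut} are independent, so for every $R\subset\{1,\ldots,r-1\}$ with $|R|>b$,
\begin{equation}\label{rec}
u(r,b)\leq\sum_{t\in R}\sum_{s=0}^bu(t,s)\,u(r-t,b-s).
\end{equation}

\begin{prop}\label{P_bool}
If $r/(b+1)$ exceeds a constant depending only on $a$, then
$$u(r,b)\leq\exp\big(-2^{-7}a\,(b+1)\,2^{r/(b+1)}\big).$$
\end{prop}

\begin{proof}
Fix a real number $g\geq12$, large in terms of $a$, and set $\lambda=a2^{g-1}$. We prove two estimates valid for every $b\geq0$. The first is
\begin{equation}\label{short}
u(r,b)\leq\exp\big(-\lambda(r-(g+2)(b+1))\big)\qquad\text{for } r\leq4g^2.
\end{equation}
An interval of length $\ell>g$ is bad with probability at most
$$3^r(1-a)^{2^\ell-2}\leq\exp(-a2^{\ell-1})\leq\exp(-\lambda(\ell-g)).$$
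The last bound is trivially valid for $\ell\leq g$ as well. Disjoint intervals give independent events.

Choose good intervals greedily: put $s_0=0$, let $t_p$ be the least integer such that $[s_p,t_p]$ is good, and put $s_{p+1}=t_p+1$. If $\beta_b^*\neq0$, Lemma~\ref{L_good} shows that this stops after producing $q\leq b$ intervals. The intervals $[s_p,t_p-1]$ for $p<q$, together with $[s_q,r]$ if $s_q\leq r$, are then disjoint and bad. There are at most $b+1$ of them, and their total length is at least $r-2b$. There are at most $2^r$ possible such families. Hence
$$u(r,b)\leq4^r\exp\big(-\lambda(r-2b-g(b+1))\big),$$
and (\ref{short}) follows because $4^r\leq\exp(2\lambda)$.

Now set $\theta=1-2/g$. The second estimate is
\begin{equation}\label{long}
u(r,b)\leq r^{-4}\exp\big(-\lambda(\theta r-(g+2)b)\big)\qquad\text{for } r\geq g^2.
\end{equation}
For $r\leq4g^2$ it follows from (\ref{short}), since $r-(g+2)\geq\theta r+1$ and $\exp(-\lambda)\leq r^{-4}$. For $r>4g^2$ we use induction on $r$. If $b+1>r/4$, then $(g+2)b-\theta r\geq r$, and the right hand side exceeds $2^r$. Otherwise apply (\ref{rec}) with $R$ the set of integers in $[r/4,3r/4]$. There are at most $r^2$ terms, and $r^2(r/4)^{-8}\leq r^{-4}$. This proves (\ref{long}).

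Finally, given $r$ and $b$, take $g=r/(b+1)-6$. Then $r-(g+2)(b+1)$ and $\theta r-(g+2)b$ are both at least $b+1$. So $u(r,b)\leq\exp(-\lambda(b+1))$ in either case.
\end{proof}

\begin{prop}\label{P_up1}
If $k=1$ and $m=\min(i+1,n-i)$, then $\Lambda\geq c\,\Phi(m)$.
\end{prop}

\begin{proof}
Set $\gamma=N/(m+\alpha)$, so that $\Phi(m)=m2^\gamma$ and $N\leq2m\gamma$. Assume first that $\gamma$ is large in terms of $a$. Apply Lemma~\ref{L_cut} to $\beta_m^*(\emptyset,\hat1)$, with $R$ the set of integers in $[m(\gamma-3),m(\gamma-1)]$.

Consider the terms with $|z|=r$ and a given $s\leq m-1$. Bound $\beta^*_{m-s}(z,\hat1)$ by the number of chains above $z$. The product of this number by $r!$, summed over $z$, counts distinct faces of $X$. So these terms contribute at most $2^Nf\,u(r,s)$ to the expectation. The function $x\mapsto x2^{r/x}$ decreases on $[1,m]$, so Proposition~\ref{P_bool} gives $u(r,s)\leq\exp(-2^{-10}a\Phi(m))$.

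A term with $s=m$ vanishes unless $Q$ misses $(z,\hat1)$. As $N-|z|\geq\alpha\gamma+m$, this gap has at least $3^m2^\gamma-1\geq\Phi(m)$ elements. Bounding $\beta_m^*(\emptyset,z)$ by the number of chains below $z$, we see that these terms contribute at most $2^Nf\exp(-a\Phi(m))$.

By Lemma~\ref{L_dual}, $e_i\leq2N(m+1)2^N\exp(-2^{-10}a\Phi(m))$. This proves the result when $\gamma$ is large enough.

When $\gamma$ is bounded we have $\Phi(m)\leq Cn$, and we use a standard shelling argument. The sphere $X$ is polytopal, hence shellable \cite{Zi}. Its faces are thus partitioned into intervals $[\rho_s,F_s]$, one for each facet $F_s$, whose initial unions are subcomplexes. This filters the chain complex of $X[Q_0]$. The $s$-th quotient is acyclic unless $F_s\cap Q_0=\rho_s$, in which case it is spanned by $\rho_s$. Hence $\E\beta_m(X[Q_0])\leq f\nu^m(1-\nu)^{N-m}$, and likewise for $Q_1$. We get $e_i\leq2a(1-a)^n\leq\exp(-an)$.
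\end{proof}

\subsection{The case $k>1$, small $j$}

Let $\cF$ be a family of faces of a complex $Y$. A set $T$ of vertices is \emph{$s$-free} if, for every set $S$ of at most $s$ vertices of $Y$, some $u\in T\setminus S$ belongs to no member of $\cF$ contained in $S\cup\{u\}$.

\begin{lem}\label{L_join}
Let $Y=Y_0*\cdots*Y_b*Y'$ be a flag complex. If the vertex set of each $Y_l$ is $2b$-free, then $\beta_b(Y_\cF)=0$.
\end{lem}

\begin{proof}
There is a vertex $v$ of $Y_0$ with $\{v\}\notin\cF$. This settles the case $b=0$, and we continue by induction. Let $\cG$ consist of the faces $\varphi\setminus\{v\}$ with $v\in\varphi\in\cF$, and of the vertices of $Y_0$ other than $v$ which are not adjacent to $v$. Then $Y_{\cF\cup\cG}$ is a cone with apex $v$.

Remove the members of $\cG\setminus\cF$ from the family one at a time, beginning with those which meet $Y_0$. Suppose that removing $\tau$ leaves the family $\mathcal H$ and changes the complex. By (\ref{del}), $\beta_b$ increases by at most $\beta_{b-|\tau|}(\Lk(\tau,Y)_{\mathcal H/\tau})$. We may assume that $|\tau|\leq b$.

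At least $b+1-|\tau|$ of the $Y_l$ are not met by $\tau$, and they are join factors of $\Lk(\tau,Y)$. We claim that they are $2(b-|\tau|)$-free for $\mathcal H/\tau$. Given $S$, take the vertex $u$ of $Y_l$ which the hypothesis provides for $S\cup\tau\cup\{v\}$. A member of $\mathcal H$ containing $u$ and contained in $S\cup\tau\cup\{u\}$ can be neither in $\cF$ nor of the form $\varphi\setminus\{v\}$. Nor can it be a vertex of $Y_0$, since then $\tau$ would miss $Y_0$ and that member would already have been removed. This proves the claim, so all the increments vanish by induction.
\end{proof}

\begin{prop}\label{P_small}
Let $k\geq2$. If $n$ is large and $k\leq j\leq cn^{1/k}$, then $\log_2\Lambda\geq\frac{n}{j+\alpha}-Cj^{k-1}$.
\end{prop}

\begin{proof}
Set $\gamma=N/(j+\alpha)$, $g=\lfloor\gamma\rfloor-j-1$ and $D=2^g$. Let $\Delta$ be an auxiliary simplex with $(j+1)D$ vertices. Extend $\epsilon$ to $X*\Delta$ by independent values of the same law, and let $Z'$ be the subcomplex where $d\epsilon$ vanishes. The first two assertions of Lemma~\ref{L_indep} remain true in $X*\Delta$. By (\ref{F2}) and (\ref{F1}),
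\begin{equation}\label{aux}
\beta_j(Z)\leq\beta_j(Z'[\Delta])+\sum_{\emptyset\neq\rho\in Z}\beta_{j-|\rho|}(\Lk(\rho,Z')[\Delta])+\sum_{\emptyset\neq\rho\in Z'[\Delta]}\beta_{j+1-|\rho|}(\Lk(\rho,Z')[X]).
\end{equation}
The first term is bounded independently of $d$.

Call a quantity $\beta_b(Y_\cF)$, with $b\leq j$, an \emph{elementary term} if the following conditions hold.
\begin{itemize}
\item $Y=Y_0*\cdots*Y_b*Y'$ is a flag subcomplex of $X*\Delta$ with at most $(j+1)D$ vertices, and each $Y_l$ has $D$ vertices.
\item $\cF\subset\{\varphi\setminus\omega:\varphi\in\cF_v\}$, where $v$ is a vertex and $\omega$ is a set of at most $4j$ vertices, all outside $Y$.
\end{itemize}
The data $b,Y,v,\omega$ must not depend on $\epsilon$, but $\cF$ may.

Suppose that such a term is nonzero. By Lemma~\ref{L_join}, there are an index $l$ and a set $S$ of at most $2j$ vertices of $Y$ such that every vertex $u$ of $Y_l$ outside $S$ lies in a member of $\cF_v$ contained in $S\cup\omega\cup\{u\}$. For fixed $l$ and $S$, different vertices $u$ involve disjoint sets of at most $(6j)^{k-1}$ simplices. By Lemma~\ref{L_indep}, the probability is at most $(1-p)^{D-2j}$, with $p=a^{(6j)^{k-1}}$. Both the number of pairs $(l,S)$ and the value of the term are at most $\exp(Cn)$. So an elementary term has expectation at most $\exp(Cn)(1-p)^{D-2j}$.

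We now bound the two sums in (\ref{aux}) by at most $\exp(Cn\log n)f$ elementary terms, indexed independently of $\epsilon$. For each $\rho$ fix a vertex $v\in\rho$, so that the link of $\rho$ in $Z'$ is described by $\cF_v/(\rho\setminus\{v\})$. The terms of the first sum are already elementary, because $\Delta$ is a join of $j+1$ simplices with $D$ vertices.

A term of the second sum has the form $\beta_b(X_\cF)$ with $b\leq j$. Starting from rank $1$, divide the ranks into a \emph{window} of $g$ ranks followed by a \emph{zone} of $j+1$ ranks, and repeat this $j$ times. The remaining ranks, at least $\alpha\gamma$ in number, form a last window.

Suppose that we have reached a quantity $\beta_b(\Lk(\sigma,X)_\cF)$ and that $\sigma$ misses some zone. Remove from $\cF$, one at a time, the members which meet the first such zone. By (\ref{add}) and Lemma~\ref{L_rank}, the quantity is at most a sum of quantities $\beta_{b+1-|\tau|}(\Lk(\sigma\cup\tau,X)_{\cF'})$. Here $\tau$ runs over distinct faces meeting the zone, and $\cF'\subset\cF/\tau$.

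Start from $\sigma=\emptyset$ and discard the terms with negative index. After at most $j$ rounds, $\sigma$ meets every zone. Each round lowers the index by $|\tau|-1$, which is at least the number of vertices of $\tau$ outside the zones. So if $b$ is the final index, then $|\sigma|\leq2j$ and $\sigma$ meets at most $j-b$ windows. Thus $b+1$ windows are missed by $\sigma$, and they lie in distinct gaps. By Section~\ref{S_gaps}, each of these gaps has at least $D$ elements; for the top gap this is because $3^{\alpha\gamma}=2^\gamma$.

Choose $D$ elements in each of these $b+1$ gaps, in a way depending only on $\sigma$ and $b$, and apply (\ref{F1}) with $B$ the set of chosen elements. A face $\pi$ in that sum lowers the index by $|\pi|$ and meets at most $|\pi|$ of the gaps. So the resulting terms are elementary, with $\omega=(\rho\setminus\{v\})\cup\sigma\cup\pi$. They are indexed by $\rho$ and by a face of $X$ split into at most $j+1$ ordered parts, which gives the stated count.

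It follows that $e_i\leq\exp(Cn\log n)(1-p)^{D-2j}$. If the constant $c$ in the statement is small, then $\log_2(pD)\geq\gamma-Cj^{k-1}\geq\gamma/2\geq\sqrt n/4$. Hence $\Lambda\geq pD/4$ for large $n$.
\end{proof}

\subsection{The case $k>1$, large $j$}

\begin{lem}\label{L_nerve}
Let $Y$ be a flag sphere of dimension $n'$ which is a join of several factors. Let $F$ be a face with $k(i+1)+t$ vertices, lying in distinct factors. Suppose that the members of $\cF$ have at most $k$ vertices and that every $t$-subset of $F$ contains one of them. Then $\beta_{n'-i}(Y_\cF)=0$.
\end{lem}

\begin{proof}
The complement of $Y_\cF$ is covered by the open stars of the members of $\cF$. By the nerve lemma \cite{Bj}, it has the homotopy type of the complex $\cN$ of the subfamilies of $\cF$ whose union is a face of $Y$. By Alexander duality, we must show that $\tilde H_i(\cN)=0$.

The complex $\cN$ is flag, and the members contained in $F$ span a simplex of it. Any intersection of closed stars of these members is therefore a cone, so the union $U$ of these stars is contractible. The members forming a face of $\cN$ of dimension at most $i$ meet at most $k(i+1)$ factors. Some member contained in $F$ avoids all these factors, so that face lies in $U$. Thus $U$ contains the $i$-skeleton of $\cN$.
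\end{proof}

\begin{prop}\label{P_large}
Let $k\geq2$ and $0<\eta\leq1$. There are an integer $t_0$ and a constant $c_\eta>0$, depending only on $k,\nu,\eta$, with the following property. Set $t=\max(\lceil\eta(i+1)\rceil,t_0)$ and $J=k(i+1)+2t$. If $n$ is large in terms of $k,\nu,\eta$ and $j\geq N/2$, then $\Lambda\geq c_\eta(J2^{N/J})^k$.
\end{prop}

\begin{proof}
Set $z=\lceil1/\eta\rceil$ and $g=\lfloor N/J\rfloor-z$. If $g$ is bounded in terms of $k$ and $\eta$, the claim follows from (\ref{first}), which gives $\Lambda\geq cn^k$. So assume that $g$ is large. Starting from rank $1$, take a window of $g$ ranks followed by a zone of $z$ ranks, and repeat this $J$ times. Let $R$ be the union of the zones.

Let $\sigma$ be a chain with ranks in $R$ and let $Z_\sigma$ be an induced subcomplex of $\Lk(\sigma,Z)$. Suppose that $\sigma$ misses at least $i+2$ ranks of $R$. Deleting all vertices with these ranks leaves no face with $j-|\sigma|$ vertices. Deleting them one at a time and using (\ref{del}), we bound $\beta_{j-|\sigma|}(Z_\sigma)$ by a sum of quantities of the same kind, with one more vertex in $\sigma$.

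Starting from $\sigma=\emptyset$, we thus bound $\beta_j(Z)$ by a sum of terms $\beta_{j-|\sigma|}(Z_\sigma)$. They are indexed by nonempty chains $\sigma$, with an ordering of their vertices, which miss exactly $i+1$ ranks of $R$.

Fix such a $\sigma$ and a vertex $v\in\sigma$. We have $Z_\sigma=\Lk(\sigma,X)_\cF$, where the members of $\cF$ have at most $k$ vertices and include all members of $\cF_v$ lying in $\Lk(\sigma,X)$. The chain $\sigma$ misses at most $(i+1)/z\leq t$ zones. So $J'=k(i+1)+t$ of the windows lie in distinct Boolean gaps of $\sigma$. In each of these gaps, label $q=2^g$ elements by the field $\mathbb F_q$.

Choose $x_1,\ldots,x_{J'}\in\mathbb F_q$, each value being used at most $\lceil J'/q\rceil$ times. Since $J'\leq(k/\eta+1)t$, this multiplicity is at most $t/2k$ when $g$ and $t_0$ are large. For a polynomial $p$ of degree less than $k$ over $\mathbb F_q$, let $F_p$ be the face whose vertex in the $l$-th gap has label $p(x_l)$.

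If our term is nonzero, Lemma~\ref{L_nerve} shows that each of the $q^k$ faces $F_p$ has a $t$-subset containing no member of $\cF_v$. Such a subset has at least $(t/2)^k/k!$ subsets of size $k$ on which the $x_l$ are distinct. Each of these determines $p$, so they are all different as $p$ varies. By Lemma~\ref{L_indep}, the term is nonzero with probability at most
$$\Big(2^{J'}(1-a)^{(t/2)^k/k!}\Big)^{q^k}\leq\exp(-c\,(tq)^k).$$
The last inequality holds for large $t_0$, because $k\geq2$.

Each term is at most the number of faces of $\Lk(\sigma,X)$. Summing over the ordered chains gives $e_i\leq3\cdot2^NN!\exp(-c(tq)^k)$. Finally, $tq$ is at least a constant depending on $k$ and $\eta$ times $J2^{N/J}$, and $J2^{N/J}\geq N$. The factor $3\cdot2^NN!$ is therefore negligible.
\end{proof}

\section{Size of the limits, lower estimates}\label{S4}

\subsection{Chains with small links}

\begin{lem}\label{L_max}
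Suppose that $Z$ has $M$ maximal faces with $j$ vertices, each of which occurs in a reduced cycle of $Z$ made of at most $w$ faces. Then $\beta_j(Z)\geq M/w$.
\end{lem}

\begin{proof}
Reading the coefficients of these faces defines a linear map $\tilde H_{j-1}(Z)\to(\Z/2\Z)^M$. The supports of the images of the given cycles cover all $M$ coordinates. The same is true of a basis extracted from these images, and each support has size at most $w$.
\end{proof}

\begin{lem}\label{L_chains}
Let $1\leq m\leq N/2$ and $\gamma=N/(m+\alpha)$. There is a family $\cS$ of at least $f(\gamma+2)^{-3N}$ chains with $m$ elements, all with the same pairwise nonconsecutive ranks, whose links have at most $5\Phi(m)$ vertices.
\end{lem}

\begin{proof}
Set $h=\min(\lfloor\alpha\gamma\rfloor,N-2m)$, so that $h<N/2$. Write $N-h=g_1+\cdots+g_m$ with integers $2\leq g_s\leq\gamma+2$.

The complex $L$ is itself a barycentric subdivision, so its vertices have ranks. Deleting from a facet of $L$ its vertices of ranks $2,4,\ldots,2h$ gives a face $x$ whose link in $L$ is a join of $h$ copies of $S^0$. There are $f_n(L)2^{-h}$ such faces. Let $\cS$ consist of the chains with ranks $g_1,g_1+g_2,\ldots,N-h$ whose top element is such an $x$.

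Their links have at most $m2^{\gamma+2}+3^h\leq5\Phi(m)$ vertices. Since $f=N!f_n(L)$,
$$|\cS|=f_n(L)\,2^{-h}\frac{(N-h)!}{g_1!\cdots g_m!}\geq f\,(2N)^{-h}(\gamma+2)^{-N}.$$
The function $y\mapsto y/\log(y+2)$ is increasing and $h\leq\gamma\leq N$, so $h\log(2N)\leq2N\log(\gamma+2)$.
\end{proof}

Since $N\leq2m\gamma$, we have
\begin{equation}\label{ent}
N\leq CN\log(\gamma+2)\leq C\,\Phi(m).
\end{equation}
We also note that if $s$ vertices with pairwise nonconsecutive ranks are deleted from a facet of $X$, the link of the remaining face is a join of $s$ copies of $S^0$.

\subsection{Lower estimates for the expected Betti numbers}

\begin{prop}\label{P_low1}
Let $1\leq k\leq j\leq N/2$ and $\gamma=N/(j+\alpha)$. Then
$$\Lambda\leq C\Big(j^k+N\log(\gamma+2)+(1-a)^{\binom{j-1}{k-1}}\Phi(j)\Big).$$
\end{prop}

\begin{proof}
Take $\cS$ from Lemma~\ref{L_chains}, with $m=j$. For $\sigma\in\cS$, choose a facet $F\supset\sigma$. Then $O=\Lk(F\setminus\sigma,X)$ is an octahedral sphere with $2j$ vertices and $2^j$ facets, one of which is $\sigma$. With probability at least $a^{(2j)^k}$, the cochain $\epsilon$ vanishes on $O$, and then $O\subset Z$. We condition on this event.

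The vertices $u$ of $\Lk(\sigma,X)$ are not in $O$. The events $\sigma\cup\{u\}\in Z$ depend on disjoint sets of unconditioned values, so they are independent. Applying Lemma~\ref{L_indep} at a vertex of $\sigma$ shows that each has probability at most $p=(1-a)^{\binom{j-1}{k-1}}\leq1-a$. Thus $\sigma$ is maximal in $Z$ with probability at least $(1-p)^{5\Phi(j)}\geq\exp(-5p\Phi(j)/a)$. Lemma~\ref{L_max} now gives
$$e_i\geq2^{-j}(\gamma+2)^{-3N}a^{(2j)^k}\exp(-5p\Phi(j)/a).\qedhere$$
\end{proof}

\begin{prop}\label{P_low2}
Let $k\geq2$ and $\kappa\in\{1,k\}$. If $m=\kappa(i+1)\leq N/2$, then $\Lambda\leq C\,\Phi(m)^k$.
\end{prop}

\begin{proof}
Take $\cS$ from Lemma~\ref{L_chains}. Split each $\sigma\in\cS$ into sets $\tau_0,\ldots,\tau_i$ of size $\kappa$. Choose vertices $u_s\in\tau_s$ and a facet $F\supset\sigma$, and set
$$\varphi=F\setminus\{u_0,\ldots,u_i\},\qquad \Sigma=\partial\tau_0*\cdots*\partial\tau_i*\Lk(\sigma,X).$$
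Then $\Sigma$ is a $(j-1)$-sphere with at most $6\Phi(m)$ vertices, and $\varphi$ is one of its facets. The link of $\varphi$ in $X$ has $2(i+1)$ vertices, namely the $u_s$ and one more vertex of each of their ranks.

For each vertex $u$ of this link, choose a $(k-1)$-simplex of $\varphi\cup\{u\}$ which contains $u$ and is not a face of $\Sigma$. If $\kappa=k$ and $u=u_s$, take $\tau_s$. In the other cases $u$ is not a vertex of $\Sigma$, and any choice will do.

Require $\epsilon$ to equal $1$ on the chosen simplices, and $0$ on all other $(k-1)$-simplices of $\Sigma$ and of the faces $\varphi\cup\{u\}$. This event has probability at least $a^{(6\Phi(m))^k+N^k}$, and it implies $\Sigma\subset Z$. Each face $\varphi\cup\{u\}$ has at least $k+1$ vertices and exactly one $(k-1)$-simplex labelled $1$, so it is not in $Z$. Hence $\varphi$ is maximal in $Z$.

A given $\varphi$ comes from at most $2^N$ chains $\sigma$, and $\Sigma$ has at most $(6\Phi(m))^N$ facets. By Lemma~\ref{L_max} and (\ref{ent}), $\Lambda\leq C\big(\Phi(m)^k+N\log(6\Phi(m))\big)\leq C\Phi(m)^k$.
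\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The upper bound is Proposition~\ref{P_up1}. For the lower bound, Lemma~\ref{L_dual} allows us to assume that $j=m\leq N/2$. Proposition~\ref{P_low1} and (\ref{ent}) then give $\Lambda\leq C\Phi(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
In the first range, Proposition~\ref{P_low1} and (\ref{ent}) give $\Lambda\leq C\Phi(j)$. Proposition~\ref{P_small} gives the opposite estimate.

In the second range, (\ref{first}) gives $\Lambda\geq cj^k$. The last term in Proposition~\ref{P_low1} is at most $j$ when $j^k\geq Cn$, which gives the other inequality.

In the third range, (\ref{first}) gives $\Lambda\geq cn^k$. Apply Proposition~\ref{P_low2} with $\kappa=k$ if $k(i+1)\leq N/2$, and with $\kappa=1$ otherwise. In both cases $\log_2\Lambda\leq\Psi+C$. Next, Proposition~\ref{P_large} gives
$$\log_2\Lambda\geq k\log_2(i+1)+kN/J+\log_2c_\eta.$$
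Since $\Psi\geq\log_2n$, the choice $\eta=1$ yields $\log_2\Lambda\geq c\Psi$. For any fixed $\eta$ and large $i$, we have $J\leq(k+3\eta)(i+1)$, so that $\log_2\Lambda\geq(1-3\eta)\Psi+\log_2c_\eta$. Letting $\eta$ tend to $0$ proves the last assertion.
\end{proof}

\section{More on the closed components}\label{S5}

In this section $k=1$, $X=\Sd^d(\Delta_n)$ with $d\geq2$, and $n$ is large. A \emph{cluster} is a connected component of the graph induced on $Q_0$ or on $Q_1$.

\begin{prop}\label{P_perc}
For every vertex $v$ of $X$, the cluster of $v$ misses $\partial\Delta_n$ with probability at most $\exp(-c\,2^{n/2})$.
\end{prop}

\begin{proof}
Fix one of the two labels, and call the vertices carrying it \emph{open}. Set $\ell=\lfloor(n-1)/2\rfloor$. An $n$-simplex $F$ of $\Sd^{d-1}(\Delta_n)$ is \emph{rich} if every interval of length $\ell$ in its face lattice has an open element in its interior. By Lemma~\ref{L_good} with $b=1$, the open elements of any closed interval of length at least $n$ then induce a nonempty connected graph.

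A \emph{block of level $r$} is an $n$-simplex of $\Sd^{d-2-r}(\Delta_n)$. For a block $S$, let $U(S)$ be the set of vertices of $X$ interior to $S$ or to one of its facets. A block of level $0$ is \emph{sound} if the open vertices of $U(S)$ induce a connected graph which meets the interior of every facet of $S$.

Suppose that $S$ has level $0$ and that all $n$-simplices $F$ of $\Sd(S)$ are rich. We claim that $S$ is sound and that all its open vertices lie in one cluster. Each $F$ contains the barycenter $\hat S$ of $S$ and the barycenter $\hat T$ of one facet $T$. The set $U(S)$ is the union of the intervals $[\hat S,F]$ and $[\hat T,F]$, which have length $n$. These two intervals share an open element, and so do $[\hat S,F]$ and $[\hat S,F']$ when $F$ and $F'$ are adjacent. The interval $[\hat T,F\cap T]$ contains an open vertex interior to $T$. So $S$ is sound, and the second assertion follows by using the whole face lattice of each $F$. The richness assumption fails with probability at most
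$$\delta=N!\,3^N(1-a)^{2^\ell-2}.$$

A block of level $r+1$ is \emph{sound} if at most two of its $N!$ sub-blocks of level $r$ are not. Soundness of $S$ depends only on the labels in $U(S)$, so it is independent for two blocks of the same level with no common facet. The adjacency graph of the sub-blocks is the graph of the permutohedron. It is bipartite, and it is $3$-connected by Balinski's theorem \cite{Zi}.

Among three sub-blocks, two are nonadjacent. So the probability $\delta_r$ that a block of level $r$ is not sound satisfies $\delta_0\leq\delta$ and $\delta_{r+1}\leq N!^2\delta_r^2$. For large $n$, this gives $\sum_{r\geq1}\delta_r\leq\delta$.

By induction on the level, we attach a cluster to each sound block, in such a way that adjacent sound blocks get the same cluster. At level $0$, take the cluster containing the open vertices of $U(S)$. At the next level, the sound sub-blocks form a connected graph, so they share one cluster, which we attach to the block. Two adjacent blocks have $n!>4$ disjoint pairs of adjacent sub-blocks along their common facet. If both blocks are sound, one of these pairs consists of two sound sub-blocks, and the two clusters agree.

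If $\Delta_n$ is sound, descending through sound sub-blocks with a facet in $\partial\Delta_n$ shows that its cluster meets $\partial\Delta_n$. Now choose a block $S$ of level $0$ containing $v$. Outside an event of probability $2\delta$, the $n$-simplices of $\Sd(S)$ are rich and all blocks containing $S$ are sound. If $v$ is open, its cluster then reaches the boundary. Summing over the two labels gives the bound $4\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By \cite{SW1}, $V_\epsilon$ is a CW-complex with one cell for each simplex of $X$ on which $\epsilon$ is not constant. Let $\Sigma$ be a component disjoint from $\partial\Delta_n$. The edges meeting $\Sigma$ form a cocycle which vanishes on the boundary. It is therefore the coboundary of a function $\psi$ which vanishes on $\partial\Delta_n$, and $\psi$ is constant on every cluster.

A simplex carrying a cell of $\Sigma$ has a vertex where $\psi=1$, and the cluster of this vertex misses the boundary. There are at most $2^NN!^d$ simplices, each with at most $N$ vertices. Proposition~\ref{P_perc} thus gives $\tilde e_i(n,1)\leq N2^N\exp(-c\,2^{n/2})$, which is the first assertion.

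If $1\leq i\leq n-2$, then $m\geq2$ and $\Phi(m)\leq n2^{N/(2+\alpha)}=o(2^{n/2})$. The second assertion now follows from Theorem~\ref{T1}.
\end{proof}

\end{document}
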